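\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Integrability and chaos in the mean-field dynamics \\ of spinor condensates in external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find all the cases in which the mean-field dynamics of a homogeneous condensate of integer spin $F$, with spin-spin and singlet-pairing interactions, is integrable by rational or algebraic constants of the motion. The linear Zeeman vector and the quadratic Zeeman tensor are arbitrary, the density is fixed and no parameter is assumed to be small. For $F=1$ and $F=2$ this covers every contact interaction. An interacting $F=1$ condensate is integrable if and only if the two Zeeman terms commute. For $F\geq2$ axial symmetry is not enough: any spin-spin coupling, combined with any anisotropic quadratic Zeeman term, destroys integrability. The same holds for almost all scattering lengths at every $F\geq 2$. We also prove that the motion is chaotic in explicit parameter domains, for $F=1$ in a resonant radio-frequency field and for $F=2$ in an axial field.
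\end{abstract}

\maketitle

\section{Introduction}

When all the atoms of a spinor condensate share one spatial mode, the populations and phases of the hyperfine levels obey classical Hamilton equations \cite{Ho,Kawaguchi}.

For $F=1$ in an axial magnetic field, Romano and de Passos \cite{Romano} showed that the conservation of atom number and magnetization makes these equations integrable. They were later solved by elliptic functions \cite{Zhang}, and their action variables were studied in \cite{Lamacraft}. The zero-field $F=2$ equations are also solvable \cite{Symes}, as are pure pairing models \cite{Richardson,Gaudin,Dukelsky}.

Chaos has been found numerically for $F=2$ \cite{Kronjager} and for $F=1$ with a transverse coupling \cite{Rautenberg}. The latter system is used in studies of thermalization, turbulence and randomization \cite{Evrard,Kim}. To our knowledge, neither nonintegrability nor chaos has been proved in these cases, and numerical work cannot exclude special integrable couplings.

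Here we give necessary and sufficient conditions for integrability, for every integer $F$ and for arbitrary linear and quadratic Zeeman terms (Theorem 1). The result of \cite{Romano} is one case in this classification. We then prove the existence of chaotic trajectories (Theorem 2).

We use the methods of Poincar\'e, Ziglin, and Morales-Ruiz and Ramis \cite{Kozlov,Ziglin,Morales}, which were applied to a different three-level model in \cite{Sawicki}. They require an explicit solution, which is not available in a general field. We get around this by passing to complex limits of the equations in which integrability would have to survive.

\section{The equations of motion}

Let $f_1,f_2,f_3$ be the matrices of spin $F\geq1$, and put $n=2F+1$ and $\hbar=1$. We use a Cartesian basis, in which $f_j=iE_j$ with $E_j$ real and antisymmetric. The dot denotes the bilinear product, so that $z\cdot z=\sum_m(-1)^mz_mz_{-m}$ in terms of Zeeman components. For the spinor $z$ and its conjugate $w=z^*$, the energy per atom is
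\begin{align}
H&=w\cdot hz+\frac{c_1}{2}\vec S^{\,2}+\frac{c_2}{2}(z\cdot z)(w\cdot w), \label{H}\\
h&=\sum_{j,k}q_{jk}f_jf_k-\vec p\cdot\vec f=A+iB . \nonumber
\end{align}
Here $S_j=w\cdot f_jz$, all parameters are real and $q_{jk}=q_{kj}$. The real symmetric matrix $A$ is the quadratic Zeeman term. The linear term is $iB$, with $B$ real and antisymmetric. The equations of motion are
\begin{equation}
i\dot z=\partial H/\partial w,\qquad -i\dot w=\partial H/\partial z .
\end{equation}

We fix $N=w\cdot z=1$ and absorb the density in $c_1$ and $c_2$. The spin-independent interaction is then a constant and has been dropped. A transverse component of $\vec p$ describes a radio-frequency field in the rotating frame.

For $F=1,2$, equation (\ref{H}) contains the general rotation-invariant contact interaction \cite{Kawaguchi}. For $F=1$ one has $\vec S^{\,2}=N^2-(z\cdot z)(w\cdot w)$, so there is only one coupling. \emph{For $F=1$ we therefore set $c_1=0$.} The usual spin coupling, denoted $c_2\rho$ in \cite{Romano}, is then $c=-c_2$.

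From now on $z$ and $w$ are independent complex vectors. The phase space $P_N$ consists of the pairs with $z\neq0$ and $w\cdot z=N$, modulo $(z,w)\to(\lambda z,w/\lambda)$. It has $2F$ degrees of freedom.

We call $H$ \emph{integrable} if it has rational constants of the motion $J_1,\dots,J_r$ whose generic common level sets are isotropic, that is, the symplectic form vanishes on them. This includes Liouville integrability and superintegrability. Two functions that Poisson commute with all the $J_i$ must then commute with each other, since their flows are tangent to the level sets.

Admitting algebraic constants of the motion changes nothing, because the coefficients of their minimal polynomials are rational constants of the motion. Integrability is thus unaffected by finite-to-one algebraic canonical transformations.

We use one such transformation. Let $\Sigma$ be the set of pairs $a,b\in\mathbb C^n$ with $a\cdot a=b\cdot b=0$ and $D\equiv a\cdot b\neq0$, and put
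\begin{equation}
z=\frac{x+iy}{\sqrt2},\quad w=\frac{x-iy}{\sqrt2},\quad x=a+\frac ND\,b,\quad y=b .
\end{equation}
Then $w\cdot z=N$ and $y\cdot dx=b\cdot da$. The two constraints have bracket $4D\neq0$, so $\Sigma$ is symplectic. It has the dimension of $P_N$, and the map is canonical. Since $(z\cdot z)(w\cdot w)=N^2+D^2$, we obtain, up to a constant,
\begin{align}
H={}&\frac{c_2}{2}D^2+\frac{c_1}{2}\vec S^{\,2}+U(a)+U(b)+b\cdot Ba\nonumber\\
&+\frac ND\,a\cdot Ab+\frac{N^2}{D^2}U(b), \label{Hab}
\end{align}
with $U(a)=\frac12a\cdot Aa$ and $S_j=b\cdot E_ja$. The bracket on $\Sigma$ is the Dirac bracket. It equals the canonical one for functions that commute with $a\cdot a$, such as $a$, $D$, $S_j$ and $b\cdot Ba$.

We need two general properties. Both are known in slightly different forms, and we include the proofs.

1) \emph{Integrability passes to limits} \cite{Kozlov,Ziglin}. Let $H_\epsilon$ depend on a point of a smooth algebraic curve with local parameter $\epsilon$, and be regular at $\epsilon=0$. Suppose that it is integrable for generic $\epsilon$, with constants $J_i$ that are also rational on the curve. Then the $J_i$ can be chosen regular at $\epsilon=0$, with limits that make $H_0$ integrable.

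To prove this, take the $J_i$ independent and make them regular by multiplying by powers of $\epsilon$. Let $m$ be the order of vanishing of $dJ_1\wedge\dots\wedge dJ_r$ at $\epsilon=0$. If $m>0$, the limits satisfy a polynomial relation $\Phi=0$. Choose it of least degree, so that some $\partial_i\Phi$ does not vanish on the limits. Replacing $J_i$ by $\Phi(J)/\epsilon$ lowers $m$ by one. After $m$ steps the limits are independent, and their level sets are isotropic by continuity.

This applies whenever $H_\epsilon$ comes from $H$ by a rescaling that multiplies the symplectic form by a constant. If the rescaling is a dilation of all coordinates, the limits are sums of leading homogeneous parts of constants of the motion of $H$. Indeed, each new constant has the form $\sum_k\epsilon^k\Phi_k(J)$. At a given order in $\epsilon$, terms with different $k$ have different degrees and cannot cancel.

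2) \emph{Integrability makes the linearized equations solvable} \cite{Morales,Maciejewski}. Let $H$ be integrable, and take a solution that is rational in $t$ and in exponentials $e^{\mu t}$. Then all solutions of the equations linearized about it are Liouvillian, that is, they are built from quadratures, exponentials and algebraic functions.

To see this, use rational canonical coordinates and apply 1) to the dilation about a point of the solution. The leading Taylor forms of the constants of the motion then have isotropic level sets. These forms are conserved by the linearized flow, and their coefficients lie in the field generated by $t$ and the exponentials. They are therefore invariant under the differential Galois group over this field. The Lie algebra of that group consists of quadratic Hamiltonians that commute with all the forms, so it is abelian. By Picard-Vessiot theory the solutions are Liouvillian.

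\section{Integrability of the equations of motion}

{\bf Theorem 1.} \emph{For every integer $F\geq1$, the Hamiltonian (\ref{H}) is integrable on $P_1$ if and only if at least one of the following holds:}

{\bf a1)} $c_1=c_2=0$;

{\bf a2)} \emph{$q_{jk}$ is a multiple of $\delta_{jk}$;}

{\bf a3)} \emph{$c_1=0$ and $[A,B]=0$.}

The condition $[A,B]=0$ means that $\vec p=0$ or that $q_{jk}$ is invariant under rotations about $\vec p$. We first prove sufficiency and then go through the remaining cases.

\subsection{Integrable cases}

{\bf a1)} The equations are linear, and the populations of the eigenvectors of $h$ are commuting constants of the motion.

\vspace{0.25cm}

{\bf a2)} Up to a constant, $H$ is a function of $\vec p\cdot\vec S$, $|\vec S|$ and $D$, which commute. They generate the rotations about $\vec p$, the rotations about $\vec S$, and $(a,b)\to(\lambda a,b/\lambda)$. This is an algebraic torus action, with isotropic orbits, on the cover of $\Sigma$ where $|\vec S|$ is defined and nonzero. By Rosenlicht's theorem \cite{Rosenlicht}, the generic orbits of an algebraic group are the level sets of its rational invariants. These invariants are the required constants.

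\vspace{0.25cm}

{\bf a3)} Split $\mathbb R^n$ into orthogonal lines and planes $V_k$ that are invariant under $B$ and on which $A$ is a number $e_k$. Let $N_k$, $\Theta_k$ and $\bar\Theta_k$ be the parts of $w\cdot z$, $z\cdot z$ and $w\cdot w$ in $V_k$. They generate commuting copies of $su(1,1)$, with invariant products
\begin{equation}
C_{kl}=N_kN_l-\tfrac12(\Theta_k\bar\Theta_l+\bar\Theta_k\Theta_l).
\end{equation}
For a line $C_{kk}=0$. For a plane $C_{kk}=L_k^2$, where $L_k$ generates its rotations. If the $e_k$ are distinct, the Gaudin functions \cite{Gaudin,Dukelsky}
\begin{equation}
R_k=N_k-c_2\sum_{l\neq k}\frac{C_{kl}}{e_k-e_l}
\end{equation}
commute with each other and with the $L_k$. Since $(z\cdot z)(w\cdot w)=N^2-\sum_{k,l}C_{kl}$, the difference $H-\sum_ke_kR_k$ depends only on $N$ and the $L_k$. The $R_k$ and $L_k$ give $n-1$ independent functions on $P_1$ at $c_2=0$, and hence for generic $c_2$ and $e_k$. Property 1) extends integrability to all their values.

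\subsection{Nonintegrable cases}

In the three remaining cases $q_{jk}$ is anisotropic. We use its principal axes and call its eigenvalues $q_1,q_2,q_3$. In each case we assume that $H$ is integrable and reach a contradiction.

\vspace{0.25cm}

{\bf b1)} $c_1\neq0$ and $c_2\neq0$, so that $F\geq2$.

\vspace{0.25cm}

Replace $a$ by $a/\epsilon$ in (\ref{Hab}). Then
\begin{align}
\epsilon^2H&=H_0+\epsilon\,b\cdot Ba+O(\epsilon^2),\nonumber\\
H_0&=\frac{c_2}{2}D^2+\frac{c_1}{2}\vec S^{\,2}+U(a), \label{limit}
\end{align}
and $H_0$ is integrable by property 1). For an antisymmetric matrix $C$ define
\begin{equation}
\varphi_C(a)=\frac{Aa\cdot Ca}{a\cdot Aa}.
\end{equation}
The flow of $H_0$ satisfies
\begin{gather}
\dot a=c_2Da+c_1\sum_jS_jE_ja,\nonumber\\
\dot D=-2U,\qquad \dot S_j=-2U\varphi_{E_j}. \label{flow}
\end{gather}
When $c_1\vec S=0$ the direction of $a$ is fixed and $d(b\cdot Ca)/dt=\varphi_C\dot D$, so that
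\begin{equation}
b\cdot Ca=\varphi_C(a)\,D+\text{const}. \label{bCa}
\end{equation}
These quantities and $a$ determine $b$ rationally.

Consider the vector
\begin{equation}
\zeta=|0\rangle+\frac{i}{\sqrt2}\big(|2\rangle+|-2\rangle\big),\qquad\zeta\cdot\zeta=0 .
\end{equation}
Rotations by $\pi$ about the three axes change at most its sign. Hence the first derivatives of $U$ along the rotations vanish at $\zeta$, and so do the mixed second derivatives. For the same reason the tensor $\zeta\cdot f_jf_k\zeta$ is diagonal. The standard spin matrix elements give its entries,
\begin{gather}
n_1=2+i\eta,\qquad n_2=2-i\eta,\qquad n_3=-4,\nonumber\\
\eta^2=\tfrac12(F-1)F(F+1)(F+2)>0 .
\end{gather}
Thus $2U(\zeta)=\sum_jq_jn_j\neq0$. The second derivative of $U$ along the rotation about the first axis is $(q_2-q_3)(n_3-n_2)$. We write it as $\sigma U(\zeta)$, with
\begin{equation}
\sigma=\frac{2(q_2-q_3)(-6+i\eta)}{2q_1+2q_2-4q_3+i\eta(q_1-q_2)} .
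\end{equation}
This number is real only if $q_2=q_3$ or $2q_1=q_2+q_3$. We label the axes so that $q_1\leq q_2<q_3$ or $q_1\geq q_2>q_3$. Then $\sigma$ is not real.

Equations (\ref{flow}) have the solution
\begin{equation}
a=\frac{a_0}{\sinh t},\qquad c_2D=-\coth t,\qquad\vec S=0,
\end{equation}
with $a_0\propto\zeta$ and $a_0\cdot Aa_0=-1/c_2$. By (\ref{bCa}), $b$ is also rational in $e^t$. The variations of $S_1$ and $\varphi=\varphi_{E_1}$ are independent, since $\{\varphi,S_1\}=\sigma/2$. They obey $\delta\dot S_1=-2U\delta\varphi$ and $\delta\dot\varphi=\frac12c_1\sigma\,\delta S_1$. Therefore
\begin{equation}
\delta\ddot\varphi=\frac{\nu(\nu+1)}{\sinh^2t}\,\delta\varphi,\qquad\nu(\nu+1)=\frac{c_1\sigma}{2c_2}.
\label{legendre}
\end{equation}
In the variable $\coth t$ this is Legendre's equation of degree $\nu$ and order zero. Its solutions are all Liouvillian only for integer $\nu$ \cite{Kimura,MoralesBook}. Here $\nu$ is not real, which contradicts property 2).

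\vspace{0.25cm}

{\bf b2)} $c_1\neq0$ and $c_2=0$, so that again $F\geq2$.

\vspace{0.25cm}

Take $q_1\neq q_2$ and let $\ell=S_1+iS_2$. Combine the dilation $(a,b)\to(a,b)/\epsilon$ with the complex rotation about the third axis that multiplies $\ell$ by $1/\epsilon$. In the limit of $\epsilon^4H$, the terms of (\ref{Hab}) containing $B$ or $N$ disappear. By property 1), $\frac12c_1\vec S^{\,2}+T$ is integrable on $P_0$, where
\begin{equation}
T=\tfrac14(q_1-q_2)\,w\cdot(f_1+if_2)^2z .
\end{equation}

The rescaling $z\to z/\epsilon$ on $P_0$ turns this into $\frac12c_1\vec S^{\,2}+\epsilon T$. Property 1) gives constants $J^0+\epsilon J^1+\dots$ whose limits $J^0$ have isotropic level sets, and
\begin{equation}
\{\vec S^{\,2},J^0\}=0,\qquad\tfrac12c_1\{\vec S^{\,2},J^1\}+\{T,J^0\}=0 .
\end{equation}
Average the second equation over the rotations about $\vec S$, which form the flow of $|\vec S|$. The first term drops out, so $J^0$ commutes with the average $\bar T$.

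The tensor $\mathcal N_{jk}=\frac12w\cdot(f_jf_k+f_kf_j)z$ is traceless on $P_0$. Its average is therefore fixed by its component along $\vec S$, which gives
\begin{equation}
\bar T=\tfrac38(q_1-q_2)\frac{\ell^2K}{|\vec S|^4},\qquad K=\sum_{j,k}S_jS_k\mathcal N_{jk}.
\end{equation}
It follows that the Hamiltonian $\ell^2K$ is integrable on $P_0$.

Since $K$ commutes with $\vec S$, the flow of $\ell^2K$ is that of $K$ for a time $\ell^2t$, followed by that of $\ell$ for a time $2\ell Kt$. The latter is a linear map, polynomial in $t$. We will use a solution with $\ell\neq0$ and variations with $\delta\vec S=\delta K=0$. It is then enough to contradict the conclusion of property 2) for the flow of $K$.

Take the first axis as the new quantization axis $\hat z$ and set $\vec S=2\hat z$, so that $\ell=2$. After rescaling time by $4$, the flow of $K$ is $i\dot z=(f_z^2+\sum_k\mathcal N_{zk}f_k)z$, where $\mathcal N_{zz}=K/4$ is constant. Let $z_j$ be the component with $m=F-j$, let $w_j$ be its conjugate variable, and put $\kappa_j^2=j(2F+1-j)$. In a uniformly rotating frame, and up to an overall phase,
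\begin{align}
i\dot z_j&=j(j-2)z_j+\lambda_+\kappa_{j+1}z_{j+1}+\lambda_-\kappa_jz_{j-1},\nonumber\\
\lambda_+&=-\tfrac12\sum_jj\kappa_jw_jz_{j-1},\label{Kflow}\\
\lambda_-&=-\tfrac12\sum_jj\kappa_jw_{j-1}z_j ,\nonumber
\end{align}
and $w$ obeys the adjoint equation. A solution with $N=0$ and $\vec S=2\hat z$ is
\begin{equation}
z_0=z_2=w_0=1,\qquad w_2=-1,\qquad w_4=e^{8it},
\end{equation}
with all other components zero.

We vary only the components with odd $j$, keeping $\delta z_j=0$ for $j\geq5$. By parity, $N$, $S_z$ and $K$ do not vary. The conditions $\delta S_\pm=0$ read
\begin{align}
\kappa_1\delta z_1+\kappa_2\delta w_1-\kappa_3\delta z_3&=0,\nonumber\\
\kappa_1\delta w_1-\kappa_2\delta z_1+\kappa_3\delta w_3+\kappa_4e^{8it}\delta z_3&=0 .
\end{align}
All these conditions are preserved in time, and they leave $\delta z_1$ and $\delta z_3$ free. They give
\begin{align}
2\lambda_-&=\kappa_1\delta z_1+\kappa_3\delta z_3,\nonumber\\
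2\lambda_+&=2\kappa_1\delta w_1-\kappa_2\delta z_1-\kappa_4e^{8it}\delta z_3 .
\end{align}
Substituting in (\ref{Kflow}) and eliminating $\delta w_1$, we find
\begin{align}
i\delta\dot z_1&=-3F\delta z_1+\tfrac12(3\kappa_1\kappa_3-\kappa_2\kappa_4e^{8it})\delta z_3,\nonumber\\
i\delta\dot z_3&=3F\delta z_3+\tfrac12\kappa_1\kappa_3\delta z_1 .
\end{align}
Hence $\delta z_3$, which is the variation of the coordinate $z_3/z_0$ on $P_0$, satisfies
\begin{equation}
\delta\ddot z_3+\Big[9F(2F-1)-\tfrac14\kappa_1\kappa_2\kappa_3\kappa_4e^{8it}\Big]\delta z_3=0 .
\end{equation}

For $F\geq2$ the product of the $\kappa_j$ is nonzero. In a variable proportional to $e^{4it}$ this is Bessel's equation of order $\frac34\sqrt{F(2F-1)}$. Its solutions are Liouvillian only if the order is half an odd integer \cite{MoralesBook}. That would make $F(2F-1)$ an even perfect square. The two factors are coprime, so $2F-1$ would be a square with $F$ even. This is impossible, since then $2F-1\equiv3\pmod4$.

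\vspace{0.25cm}

{\bf b3)} $c_1=0$, $c_2\neq0$ and $[A,B]\neq0$.

\vspace{0.25cm}

Let $J$ be any rational constant of the motion on $\Sigma$. Under $a\to a/\epsilon$ it becomes $\epsilon^{-m}(J^0+\epsilon J^1+\dots)$, and (\ref{limit}) gives
\begin{equation}
\{H_0,J^0\}=0,\qquad\{H_0,J^1\}+\{b\cdot Ba,J^0\}=0 .
\label{firstorder}
\end{equation}
The generic solution of $H_0$ is now
\begin{equation}
a=\frac{ka_0}{\sinh k(t-t_0)},\quad c_2D=-k\coth k(t-t_0),
\end{equation}
together with (\ref{bCa}), and it is single valued in complex time.

We integrate the second equation (\ref{firstorder}) along a closed path around $t_0$, as in the residue method of \cite{Kozlov}. The first term is a time derivative and drops out. By (\ref{bCa}),
\begin{equation}
\oint b\cdot Ba\,dt=-\frac{2\pi i}{c_2}\varphi_B(a).
\end{equation}
The flow preserves $J^0$ and the bracket, so $\{\varphi_B(a),J^0\}=0$. Thus the leading part of $J$ in $a$ commutes with $\varphi_B(a)$. The limit $b\to b/\epsilon$ has the same form after the canonical exchange $(a,b)\to(b,-a)$. So the leading part of $J$ in $b$ commutes with $\varphi_B(b)$.

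To connect the two limits, give $a$ weight $1$ and $b$ weight $\gamma>0$, and let $J_\gamma$ be the leading part of $J$. For every $\gamma>0$ the leading part of (\ref{Hab}) is $\frac12c_2D^2$. Hence $J_\gamma$ commutes with $D$ and is invariant under $(a,b)\to(\lambda a,b/\lambda)$. Being also homogeneous for the weights, it is homogeneous in $a$ and in $b$ separately.

For $\gamma'$ near $\gamma$, the function $J_{\gamma'}$ is a leading part of $J_\gamma$, and so equals $J_\gamma$. Therefore $J_\gamma$ does not depend on $\gamma$. For small $\gamma$ it is the leading part in $b$ of $J^0$. Since $\varphi_B(a)$ has degree zero in both vectors, $J_\gamma$ commutes with $\varphi_B(a)$. Taking $\gamma$ large shows that it also commutes with $\varphi_B(b)$.

By property 1) for the dilation ($\gamma=1$), the functions $J_\gamma$ have isotropic common level sets. The two functions $\varphi_B$ must then commute. Their Dirac bracket is
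\begin{align}
\{\varphi_B(a),\varphi_B(b)\}={}&\nabla\varphi_B(a)\cdot\nabla\varphi_B(b)\nonumber\\
&-\frac{[b\cdot\nabla\varphi_B(a)][a\cdot\nabla\varphi_B(b)]}{D}.
\end{align}
At $b=a^*$ this equals $|\nabla\varphi_B|^2-|a^*\cdot\nabla\varphi_B|^2/|a|^2$. By the Cauchy-Schwarz inequality it vanishes only if $\nabla\varphi_B$ is parallel to $a$. So $\varphi_B$ is constant on the cone $a\cdot a=0$, which is irreducible for $n\geq3$.

Since $2Aa\cdot Ba=a\cdot[A,B]a$, this means $[A,B]=\lambda A+\mu\mathbf 1$. Multiplying by $[A,B]$ and taking the trace gives $\mathrm{tr}\,[A,B]^2=0$. But $[A,B]$ is real, symmetric and nonzero. This contradiction completes the proof of Theorem 1.

\begin{table*}
\caption{\label{table1}Classification for anisotropic $q_{jk}$. For isotropic $q_{jk}$ all couplings are integrable, case {\bf a2)}.}
\begin{ruledtabular}
\begin{tabular}{llll}
Spin & Couplings & $[A,B]=0$ & $[A,B]\neq0$\\
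\hline
$F\geq1$ & $c_1=c_2=0$ & {\bf a1)} integrable & {\bf a1)} integrable\\
$F\geq1$ & $c_1=0$, $c_2\neq0$ & {\bf a3)} integrable & {\bf b3)} nonintegrable\\
$F\geq2$ & $c_1\neq0$, $c_2=0$ & {\bf b2)} nonintegrable & {\bf b2)} nonintegrable\\
$F\geq2$ & $c_1\neq0$, $c_2\neq0$ & {\bf b1)} nonintegrable & {\bf b1)} nonintegrable
\end{tabular}
\end{ruledtabular}
\end{table*}

\vspace{0.25cm}

Table \ref{table1} collects the cases. The system of \cite{Romano} is {\bf a3)} with $F=1$ and an axial field. The integrals in {\bf a3)} are those of the known pairing models \cite{Richardson,Gaudin,Dukelsky}, and {\bf a2)} contains the solution of \cite{Symes}. The new content of the theorem is that there are no other integrable cases.

The model of \cite{Rautenberg} belongs to {\bf b3)} for all nonzero values of its three parameters, and it stays there if a detuning is added. An $F=2$ condensate in an axial field, with $A=qf_z^2$, is integrable exactly when $qc_1=0$. The arguments for {\bf a3)} and {\bf b3)} hold for any Hermitian $h$.

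\subsection{General contact interactions}

For $F\geq3$ the general contact interaction has $F+1$ scattering lengths and is not of the form (\ref{H}). Theorem 1 has the following consequence for it.

{\bf Corollary.} \emph{Let $F\geq2$, and fix $\vec p$ and an anisotropic $q_{jk}$. The scattering lengths for which the dynamics is integrable lie in a countable union of proper algebraic sets, and so have measure zero.}

To prove this, fix $r$ and a bound on the degrees of $J_1,\dots,J_r$. Conservation, independence and isotropy define a constructible set in the space of the complex scattering lengths and the coefficients of the $J_i$. Its projection on the scattering lengths either lies in a proper algebraic set or contains a nonempty Zariski open set.

In the second case, take a line that meets this open set and passes through an interaction of type {\bf b1)}. Choose a curve in the constructible set that projects onto a dense part of the line. Property 1), applied on its smooth completion, makes {\bf b1)} integrable, which is false. There are countably many choices of $r$ and of the degree bound, and the corollary follows.

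\section{Dynamics}

The absence of algebraic constants does not by itself imply that real trajectories are chaotic. We now prove that they are in two situations, both with $A=qf_z^2$.

\vspace{0.25cm}

{\bf Theorem 2.} \emph{In each of the following cases there is an interval of energies at which the flow has a periodic orbit with transverse homoclinic orbits, and hence a horseshoe and positive topological entropy.}

{\bf c1)} \emph{$F=1$, $\vec p=p\hat x\neq0$, $cq>0$ and}
\begin{equation}
|q/2|^{2/3}+|p|^{2/3}<|c|^{2/3}. \label{astroid}
\end{equation}

{\bf c2)} \emph{$F=2$, $\vec p\parallel\hat z$, and one of the following holds:}
\begin{align}
c_2/q&>2,& 6c_1/q&>2c_2/q-1;\nonumber\\
c_2/q&<-2,& 2c_1/q&<2c_2/q+3 . \label{domain}
\end{align}
\emph{In {\bf c2)} the statement refers to the frame rotating at the Larmor frequency, where $\vec p=0$, and to the invariant manifold $z_m=z_{-m}$.}

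\vspace{0.25cm}

In both cases there are three components $\alpha,\beta,\xi$, with $\Theta\equiv z\cdot z=\alpha^2+\beta^2+\xi^2$. For $F=1$ they are the Cartesian components along $\hat y,\hat z,\hat x$. For $F=2$ they are the components along $|0\rangle$, $(|2\rangle+|-2\rangle)/\sqrt2$ and $i(|1\rangle+|-1\rangle)/\sqrt2$.

The set $\xi=0$ is an invariant sphere, with coordinates $s_1+is_2=2\alpha^*\beta$ and $s_3=|\alpha|^2-|\beta|^2$. On it, up to a constant,
\begin{equation}
H=\frac k2s_3-ps_2-\frac{c_2}{2}s_2^2,\qquad\dot s_2=ks_1 . \label{sphere}
\end{equation}
Here $k=q$ in {\bf c1)}, while $k=-4q$ and $p=0$ in {\bf c2)}.

The equilibria have $s_1=0$. On the hemisphere $c_2ks_3<0$ they solve
\begin{equation}
\frac{|k|\,s_2}{2|c_2|\sqrt{1-s_2^2}}-s_2=\frac{p}{c_2}.
\end{equation}
In both cases $|k/2|^{2/3}+|p|^{2/3}<|c_2|^{2/3}$, which is the condition for three simple roots. The middle root $s_*$ is a saddle, with exponents $\pm\lambda$, and $c_2ps_*<0$ if $p\neq0$.

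At the energy of the saddle, (\ref{sphere}) makes $\dot s_2^2$ a quartic in $s_2$, with leading coefficient $-c_2^2$ and double root $s_*$. Integration gives two homoclinic loops,
\begin{equation}
\frac1{s_2-s_*}=\mu\pm\sqrt{\mu^2+c_2^2/\lambda^2}\,\cosh\lambda t,
\end{equation}
with $\mu$ real. The shift $t\to t+i\pi/\lambda$ exchanges them. In the strip $0<\mathrm{Im}\,t<\pi/\lambda$ there is exactly one pole $t_*$. With $\tau=t-t_*$,
\begin{equation}
s_2\simeq\frac{\pm i}{c_2\tau},\quad s_1\simeq\frac{\mp i}{kc_2\tau^2},\quad s_3\simeq\frac{-1}{kc_2\tau^2}. \label{pole}
\end{equation}

We show below that the $\xi$ mode at the saddle has a real frequency $\omega\neq0$. Along a loop, let $\psi_\pm$ be the solutions of the linearized $\xi$ equations that approach one fixed normal mode, proportional to $e^{i\omega t}$, as $t\to\pm\infty$.

We use the following criterion for analytic systems with two degrees of freedom and a saddle-center loop in an invariant symplectic surface \cite{Lerman,Yagasaki,Yamanaka}. Unless $\psi_-=\mathcal T\psi_+$ with $|\mathcal T|=1$, all sufficiently small Lyapunov orbits around the saddle-center have transverse homoclinic orbits in their energy surfaces.

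Suppose that the exception occurs on both loops, with constants $\mathcal T_1$ and $\mathcal T_2$. For large $\pm\mathrm{Re}\,t$, the function $e^{-i\omega t}\psi_\pm$ is a convergent power series in $e^{\mp\lambda t}$. Continuation across the strip therefore takes $\psi_\pm$ of the first loop into $e^{-\pi\omega/\lambda}$ times $\psi_\pm$ of the second, with the same factor at both ends. A circuit around $t_*$ then multiplies $\psi_-$ by $(\mathcal T_1/\mathcal T_2)^{\pm1}$. The same reasoning applies to the conjugate mode.

Thus the monodromy at $t_*$ would be diagonalizable, with eigenvalues of modulus one. It remains to show that this is false and that $\omega$ is real and nonzero.

\vspace{0.25cm}

{\bf c1)} After removing an overall phase, the equations are
\begin{gather}
i\dot\alpha=ip\beta+c_2\Theta\alpha^*,\qquad i\dot\xi=c_2\Theta\xi^*,\nonumber\\
i\dot\beta=-q\beta-ip\alpha+c_2\Theta\beta^* .
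\end{gather}
Put $L=\mathrm{Im}\,\alpha^*\xi$ and $M=\mathrm{Im}\,\beta^*\xi$, so that $s_2\xi=2(L\beta-M\alpha)$. Then $\dot L=pM$ and $\dot M=-pL-q\,\mathrm{Re}\,\beta^*\xi$. To first order in $\xi$ this gives
\begin{equation}
\ddot L-\frac{\dot s_2}{s_2}\dot L+p\Big[p+q\frac{1-s_3}{s_2}\Big]L=0 .
\end{equation}
Since $c_2q<0$ and $c_2ps_*<0$, we have $pq/s_*>0$, and so $\omega^2\geq p^2>0$. By (\ref{pole}), $t_*$ is a regular singular point with both exponents equal to zero. One solution therefore contains $\ln\tau$, and the monodromy is not diagonalizable.

\vspace{0.25cm}

{\bf c2)} Put $u=(\sqrt3\alpha+\beta)/2$, $v=(\sqrt3\beta-\alpha)/2$ and $L=\mathrm{Im}\,u^*\xi$. Then $\vec S^{\,2}=16L^2$ and
\begin{equation}
H=q(|\xi|^2+4|\beta|^2)+8c_1L^2+\frac{c_2}{2}|\Theta|^2 .
\end{equation}
The saddle is $\alpha=1$ for $c_2/q>2$ and $\beta=1$ for $c_2/q<-2$. Expanding $H$ at fixed norm gives, respectively,
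\begin{equation}
\omega^2=q(q-2c_2+6c_1),\quad\omega^2=3q(3q+2c_2-2c_1).
\end{equation}
Conditions (\ref{domain}) say that $\omega^2>0$, and they imply $c_1\neq0$.

To first order in $\xi$, and after removing an overall phase,
\begin{gather}
i\dot u=\sqrt3qv+c_2\Theta u^*,\qquad i\dot\xi=c_2\Theta\xi^*+8ic_1Lu,\nonumber\\
i\dot v=\sqrt3qu+2qv+c_2\Theta v^* .
\end{gather}
Let $M=\mathrm{Re}\,v^*\xi$ and $R=\mathrm{Re}\,u^*v=(s_1-\sqrt3s_3)/4$, so that $R\xi=Mu+iLv$. Differentiating, we get $\dot L=\sqrt3qM$ and
\begin{align}
\dot M={}&\frac{\dot R}{R}M+(8c_1R-\sqrt3q)L\nonumber\\
&-\frac{2(q+c_2)|v|^2-c_2s_2^2}{R}\,L .
\end{align}
By (\ref{pole}), $R\simeq-(\sqrt3\mp i)/(16qc_2\tau^2)$ and the last fraction is bounded. So $t_*$ is a regular singular point, with $L\sim\tau^\nu$ and
\begin{equation}
\nu(\nu+1)=-\frac{c_1}{2c_2}(3\mp i\sqrt3),
\end{equation}
in agreement with (\ref{legendre}). Since $\nu$ is not real, the eigenvalue $e^{2\pi i\nu}$ does not have modulus one. This completes the proof of Theorem 2.

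\vspace{0.25cm}

In {\bf c1)} the horseshoes also exclude any real analytic constant of the motion independent of $H$ \cite{Moser}. For the values $c=q=1$ used in \cite{Rautenberg}, condition (\ref{astroid}) becomes $|p|<(1-2^{-2/3})^{3/2}\approx0.225$. It includes the coupling $0.15$ at which a mixed phase space was reported there. The coupling $0.5$, also studied there, is covered only by Theorem 1.

\section{Summary and conclusions}

We have classified the integrable cases of the mean-field dynamics of a homogeneous spin-$F$ condensate with spin-spin and singlet-pairing interactions, in arbitrary linear and quadratic Zeeman fields. If the interaction is present and the quadratic term is anisotropic, the dynamics is integrable exactly when the interaction is of pure pairing type and the two Zeeman terms commute.

For $F=1$ every contact interaction is of pairing type, so only the fields matter. For $F\geq2$ almost every contact interaction is nonintegrable, even in an axial field. In the domains (\ref{astroid}) and (\ref{domain}) the periodic population dynamics of the axial $F=1$ problem gives way to chaotic trajectories.

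Two limitations remain. Theorem 1 concerns rational and algebraic constants of the motion, and chaos is proved only in the domains of Theorem 2. For $F\geq3$, exceptional integrable interactions outside the family (\ref{H}) are shown to have measure zero, but they are not excluded.

\end{document}
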